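# FINITELY GENERATED ANTICOMMUTATIVE ALGEBRAS WITH THE THIRD ENGEL IDENTITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, over every field of characteristic 3, a two-generated anticommutative algebra which satisfies $((xy)y)y=0$ and is not nilpotent. It follows that the variety of noncommutative Jordan algebras with the identity $([x,y],y,y)=0$ is not locally admissible, which answers a question of Shestakov and Bittencourt in the negative. The algebra is just infinite, has linear growth and is not solvable. With three generators the construction gives exponential growth. An appendix answers a second question of the same authors over an arbitrary field.

## 1 Introduction

Engel identities entered the theory of infinite-dimensional algebras through the Burnside problem. By the theorems of Kostrikin and Zelmanov, a finitely generated Lie algebra with an identity $xy^n=0$ is nilpotent [5], [12]. For $n=3$ and characteristic different from 2 and 5, finite generation is not even needed [11]. Engel identities in anticommutative algebras without the Jacobi identity were studied by Kuz'min [6]. They also matter for noncommutative Jordan algebras [9], since every anticommutative algebra is a noncommutative Jordan nil algebra. A variety of noncommutative Jordan algebras is *locally admissible* when its anticommutative members are locally nilpotent.

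Shestakov and Bittencourt [10, Question 4.1] ask whether the variety of noncommutative Jordan algebras defined by $([x,y],y,y)=0$ is locally admissible. Equivalently, in characteristic different from 2, is a finitely generated anticommutative algebra with the third Engel identity $((xy)y)y=0$ nilpotent? Commutative algebras with this identity are locally solvable in characteristic different from 2 and 3, by a theorem of Correa and Hentzel [1].

In this paper we show that the answer is negative. The counterexamples exist over every field of characteristic 3. We do not decide the question for fields of characteristic 0 or $p\geq5$.

The even part of our algebras is a known object: the commutator algebra of the half-shuffle, or Zinbiel, product [7], studied by Dzhumadil'daev [2]. For Zinbiel algebras in positive characteristic see [3]. We add an odd part which turns integration into a composition of multiplication operators. This makes the algebra finitely generated, and in characteristic 3 it is compatible with the Engel identity.

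All vector spaces are over a field $k$. Algebras are not assumed to be associative or unital, and *anticommutative* means that $xx=0$ for all $x$. Products without brackets are left-normed, so that $xy^3=((xy)y)y$. We write $[x,y]=xy-yx$ and $(x,y,z)=(xy)z-x(yz)$. An algebra $A$ is *nilpotent* if, for some $n$, all products of $n$ elements vanish, whatever the bracketing. It is *solvable* if the series $A^{(0)}=A$, $A^{(l+1)}=A^{(l)}A^{(l)}$ reaches zero.

## 2 Anticommutative Algebras from a Bijective Derivation

We first define a product on the direct sum of a commutative algebra and a module over it, and compute the third Engel word of this product.

**Definition 2.1** *Integration data* $(E,\Omega,d,F,\omega)$ consist of:

(i) a commutative associative algebra $E$, not assumed unital, and two $E$-modules $\Omega$ and $F$;

(ii) a linear bijection $d:E\to\Omega$ such that $d(uv)=u\,dv+v\,du$;

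(iii) a bilinear map $\omega:F\times F\to\Omega$ such that $\omega(\varphi,\varphi)=0$ and $\omega(u\psi,\varphi)=u\,\omega(\psi,\varphi)$ for all $u\in E$ and $\varphi,\psi\in F$.

The inverse of $d$ is denoted by $\int$.

**Proposition 2.2** *Let $(E,\Omega,d,F,\omega)$ be integration data. The space $E\oplus F$ with the product*

$$(v,\psi)(u,\varphi)=\Big(\int\big(v\,du-u\,dv+\omega(\psi,\varphi)\big),\ \ v\varphi-u\psi\Big)\tag{1}$$

*is an anticommutative algebra. For $x=(v,\psi)$ and $y=(u,\varphi)$ put*

$$c(x,y)=3\int u\big(u\,dv-\omega(\psi,\varphi)\big).\tag{2}$$

*Then*

$$xy^3=\Big(c(xy,y)+u\,c(x,y)-u^3v,\ \ c(x,y)\varphi-u^3\psi\Big).\tag{3}$$

*If $k$ has characteristic 3, then $xy^3=0$ for all $x$ and $y$.*

*Proof.* Setting $(v,\psi)=(u,\varphi)$ in (1) gives zero by (iii), so the algebra is anticommutative.

Write $xy^i=(v_i,\psi_i)$, with $v_0=v$ and $\psi_0=\psi$, and put $w_i=\omega(\psi_i,\varphi)$. Formula (1) gives

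$$dv_{i+1}=v_i\,du-u\,dv_i+w_i,\qquad \psi_{i+1}=v_i\varphi-u\psi_i.\tag{4}$$

By (iii),

$$w_{i+1}=v_i\,\omega(\varphi,\varphi)-u\,w_i=-u\,w_i.\tag{5}$$

We claim that

$$v_2-uv_1+u^2v_0=c(x,y).\tag{6}$$

Apply $d$ to the left-hand side and use (ii), (4) and (5):

$$\begin{aligned}
d(v_2-uv_1+u^2v_0)
&=(v_1\,du-u\,dv_1-uw_0)-(v_1\,du+u\,dv_1)+(2uv_0\,du+u^2dv_0)\\
&=-2u\,dv_1-uw_0+2uv_0\,du+u^2dv_0\\
&=-2u(v_0\,du-u\,dv_0+w_0)-uw_0+2uv_0\,du+u^2dv_0\\
&=3u^2dv_0-3uw_0 .
\end{aligned}$$

Since $d$ is bijective, (6) follows.

Formula (6) holds for every $x$. Applied to $xy$, it reads $v_3-uv_2+u^2v_1=c(xy,y)$. Adding $u$ times (6), we obtain

$$v_3+u^3v_0=c(xy,y)+u\,c(x,y).$$

This is the first component of (3). For the second, three applications of (4) give

$$\psi_3=(v_2-uv_1+u^2v_0)\varphi-u^3\psi_0=c(x,y)\varphi-u^3\psi_0 .$$

Finally, let $k$ have characteristic 3. Then $c=0$ by (2). Also $d(u^3)=3u^2du=0$, so $u^3=0$ because $d$ is injective. Both components of (3) therefore vanish. ∎

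**Remark 2.3** Integration data remain integration data after any extension of the ground field. In characteristic 3 the identity $xy^3=0$ thus holds in every scalar extension of $E\oplus F$, and all its partial linearisations hold as well. No peculiarity of finite fields is involved.

**Example 2.4** Take $F=0$. Then (1) is the commutator of the Zinbiel product $(v,u)\mapsto\int v\,du$, and $E$ is one of the Tortkara algebras of [2].

The next example is the one we need. For a vector space $W$, let $T=\bigoplus_{m\ge0}W^{\otimes m}$. We write its decomposable elements as words, with $1$ for the empty word. The *shuffle product* on $T$ has unit $1$ and is determined by

$$(a\alpha)*(b\beta)=\big(a*(b\beta)\big)\alpha+\big((a\alpha)*b\big)\beta,\qquad a,b\in T,\quad \alpha,\beta\in W.\tag{7}$$

It is commutative and associative, and it adds lengths of words [8, Section 1.4].

**Example 2.5** *Let $V$ be a vector space, let $W=\Lambda^2V$, and let $T$ be as above. Put*

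$$E=\bigoplus_{m\ge1}W^{\otimes m},\qquad \Omega=T\otimes W,\qquad F=T\otimes V .$$

*Give $E$ the shuffle product, and let it act on $\Omega$ and $F$ by shuffling in the first factor. Define*

$$d(a\alpha)=a\otimes\alpha,\qquad \omega(a\otimes s,\,b\otimes t)=(a*b)\otimes(s\wedge t).$$

*These are integration data. The resulting algebra $E\oplus F$ is denoted by $A(V)$.*

*Proof.* The map $d$ separates the last letter of a non-empty word, so it is bijective. Applying $d$ to (7) gives

$$d\big((a\alpha)*(b\beta)\big)=(b\beta)\,d(a\alpha)+(a\alpha)\,d(b\beta),$$

which is the Leibniz rule. The map $\omega$ is $E$-linear in its first argument because $*$ is associative. If $\varphi=\sum_i a_i\otimes s_i$, then

$$\omega(\varphi,\varphi)=\sum_{i,j}(a_i*a_j)\otimes(s_i\wedge s_j)=0,$$

since $*$ is commutative and $\wedge$ is alternating. ∎

## 3 Failure of Local Nilpotence

In this section $V$ has finite dimension $N\geq2$. We regard $E$ and $F$ as subspaces of $A(V)$, and identify $s\in V$ with $1\otimes s\in F$.

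**Proposition 3.1** *The algebra $A=A(V)$ is graded by*

$$A_{2m}=W^{\otimes m}\quad(m\ge1),\qquad A_{2m+1}=W^{\otimes m}\otimes V\quad(m\ge0).$$

*It is generated by $A_1=V$ and is not nilpotent. It satisfies the identity $xy^3=0$ if and only if $k$ has characteristic 3.*

*Proof.* Give $W^{\otimes m}\otimes W\subset\Omega$ degree $2m+2$. Then $d$, $\omega$ and the module actions preserve degrees, so the product (1) does too.

For $s,t\in V$, formula (1) gives

$$a\cdot s=a\otimes s\quad(a\in E),\qquad (a\otimes s)\cdot t=a\,(s\wedge t)\quad(a\in T).\tag{8}$$

The last expression is the word $a$ with the letter $s\wedge t$ appended. Hence $A_{n+1}=A_nV$ for all $n\geq1$, and $V$ generates $A$. By induction from (8), the left-normed product of $s_1,t_1,\dots,s_m,t_m\in V$ is the word

$$s_1t_1s_2t_2\cdots s_mt_m=(s_1\wedge t_1)(s_2\wedge t_2)\cdots(s_m\wedge t_m).\tag{9}$$

If $s,t$ are linearly independent, then $stst\cdots st\neq0$ for every length. Thus $A$ is not nilpotent.

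In characteristic 3 the identity $xy^3=0$ holds by Proposition 2.2. For the converse, take independent $s,t\in V$ and put

$$\alpha=s\wedge t,\qquad x=(0,s),\qquad y=(\alpha,t).$$

By (2), $c(x,y)=-3\,\alpha\alpha$. By (3), the second component of $xy^3$ is

$$-3\,\alpha\alpha\otimes t-(\alpha*\alpha*\alpha)\otimes s .$$

The two summands have degrees 5 and 7, and the first vanishes only in characteristic 3. ∎

We can now answer the question stated in the Introduction. Let $\mathcal V$ be the variety defined by

$$(x,y,x)=0,\qquad (xx,y,x)=0,\qquad ([x,y],y,y)=0 .$$

The first two identities define noncommutative Jordan algebras.

**Proposition 3.2** *Over every field of characteristic 3 there is a two-generated, infinite-dimensional, non-nilpotent anticommutative algebra satisfying $((xy)y)y=0$. This algebra belongs to $\mathcal V$. In particular, $\mathcal V$ is not locally admissible.*

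*Proof.* Take $A(V)$ with $N=2$ and apply Proposition 3.1. It remains to check membership in $\mathcal V$. In any anticommutative algebra,

$$(xy)x=-x(xy)=x(yx),\qquad xx=0,$$

so the first two identities hold. Moreover

$$([x,y],y,y)=2\,xy^3-2\,(xy)(yy)=2\,xy^3,$$

which is zero in $A(V)$. ∎

The construction also shows that the failure of nilpotence is large.

**Proposition 3.3** *Let $k$ have characteristic 3, and consider the variety of anticommutative algebras satisfying $xy^3=0$ and its linearisations.*

*(a) Its free algebra of rank $N$ has dimension at least $\binom N2^m$ in degree $2m$. In particular, it has exponential growth when $N\geq3$.*

*(b) The multilinear component of degree $2m$ of its free algebra of rank $2m$ has dimension at least $(2m)!/2^m$.*

*Proof.* By Proposition 3.1 and Remark 2.3, the free algebra of rank $N$ maps onto $A(k^N)$, preserving degrees. Since $\dim A_{2m}=\binom N2^m$, this proves (a).

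For (b), let $s_1,\dots,s_{2m}$ be a basis of $V$. Consider the products $s_{\sigma(1)}\cdots s_{\sigma(2m)}$, where $\sigma$ runs over the permutations with $\sigma(2i-1)<\sigma(2i)$ for all $i$. There are $(2m)!/2^m$ of them. By (9) they are distinct words in the basis $\{s_i\wedge s_j: i<j\}$ of $W$, so they are linearly independent. ∎

**Remark 3.4** Neither the number of generators nor the Engel index in Proposition 3.2 can be lowered. A one-generated anticommutative algebra has zero multiplication.

If $xy^2=0$ holds in an anticommutative algebra, then $(xy)z$ is skew-symmetric in all three variables, so $(xy)z=-x(yz)$. Reassociating $((ab)c)e$ to $a(b(ce))$ along the two sides of the pentagon then gives opposite signs. In characteristic different from 2, all products of four elements therefore vanish.

**Remark 3.5** Let $k$ have characteristic 3, and adjoin a unit to $A(V)$. Associators and commutators vanish when one argument is a scalar. For $z=\lambda+x$ we have $zz=\lambda^2+2\lambda x$. It follows that $k1\oplus A(V)$ also lies in $\mathcal V$, and each of its elements satisfies $(z-\lambda)^2=0$ for some scalar $\lambda$. So $\mathcal V$ contains a finitely generated infinite-dimensional algebra which is algebraic of degree two. The Kurosh problem thus has a negative solution in $\mathcal V$.

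## 4 $A(k^2)$ as a Just Infinite Algebra

We now describe the two-generated algebra explicitly. Let $k$ have characteristic 3, let $s,t$ be a basis of $V$, and put $\alpha=s\wedge t$. Let $e_m$ be the word consisting of $m$ letters $\alpha$. Then

$$e_i*e_j=\binom{i+j}{i}e_{i+j},$$

so $T$ is the algebra of divided powers in one variable.

Put $f_m=e_m\otimes s$ and $g_m=e_m\otimes t$. The elements $e_m$ $(m\geq1)$ and $f_m,g_m$ $(m\geq0)$ form a basis of $A=A(k^2)$. The generators are $f_0$ and $g_0$, and the homogeneous components have dimensions $2,1,2,1,\dots$. Formula (1) becomes

$$\begin{aligned}
e_ie_j&=\left(\binom{i+j-1}{i}-\binom{i+j-1}{j}\right)e_{i+j},\\
e_if_j&=\binom{i+j}{i}f_{i+j},\qquad e_ig_j=\binom{i+j}{i}g_{i+j},\\
f_ig_j&=\binom{i+j}{i}e_{i+j+1},\qquad f_if_j=g_ig_j=0 .
\end{aligned}\tag{10}$$

**Proposition 4.1** *Every non-zero ideal of $A(k^2)$ has finite codimension. The algebra $A(k^2)$ is not solvable.*

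*Proof.* Let $I\neq0$ be an ideal. Let $J_n\subset A_n$ consist of zero and the leading homogeneous components of those elements of $I$ which have degree $n$. Then $J=\bigoplus_nJ_n$ is a non-zero graded ideal. By (10),

$$(\lambda f_m+\mu g_m)g_0=\lambda e_{m+1},\qquad (\lambda f_m+\mu g_m)f_0=-\mu e_{m+1},$$

so $J$ contains some $e_m$. Since

$$e_mf_0=f_m,\qquad e_mg_0=g_m,\qquad f_mg_0=e_{m+1},$$

it contains $A_n$ for every $n\geq2m$. By induction on the degree, each element of $A$ is congruent modulo $I$ to an element of $A_1\oplus\dots\oplus A_{2m-1}$. Hence $I$ has finite codimension.

For the second assertion we use Lucas' theorem: modulo 3, a binomial coefficient is the product of the binomial coefficients of the corresponding ternary digits. For a finite non-empty set $P$ of non-negative integers, put $n(P)=\sum_{r\in P}3^r$.

Let $P$ and $Q$ be disjoint, and suppose that the least element $r$ of $P\cup Q$ lies in $P$. Put $i=n(P)$ and $j=n(Q)$. The ternary digits of $i+j-1$ are:

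- 2 in the positions below $r$;
- 1 in the positions belonging to $(P\cup Q)\setminus\{r\}$;
- 0 in all other positions, including $r$.

Therefore $\binom{i+j-1}{i}\equiv0$ and $\binom{i+j-1}{j}\equiv1\pmod 3$. By (10),

$$e_{n(P)}\,e_{n(Q)}=-e_{n(P\cup Q)} .$$

Induction on $l$ now shows that $e_{n(P)}\in A^{(l)}$ whenever $P$ has $2^l$ elements. So no term of the derived series is zero. ∎

By Proposition 3.1, $A(V)$ fails the third Engel identity in every characteristic other than 3. A counterexample in characteristic 0 or $p\geq5$, if one exists, requires a different construction.

## Appendix. Varieties with a Nilpotent Free Algebra

In [10, Question 4.3] it is asked whether a variety of anticommutative algebras must be locally nilpotent if its free algebra of some given rank $n\geq2$ is nilpotent. For nil associative algebras, behaviour of the opposite kind goes back to Golod [4]. In the anticommutative setting a finite-dimensional example is enough, and the field is arbitrary.

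**Proposition A.1** *For every field $k$ and every $n\geq2$ there is a finite-dimensional non-nilpotent anticommutative algebra $B$ such that the free algebra of rank $n$ in the variety generated by $B$ is nilpotent.*

*Proof.* Let $U$ have basis $u_1,\dots,u_{n+1}$, and put $M=\bigoplus_{i=0}^n\Lambda^iU$. Identify $\Lambda^{n+1}U$ with $\Lambda^0U=k$ by $u_1\wedge\dots\wedge u_{n+1}\mapsto1$. With this identification, $m\cdot u=m\wedge u$ defines a bilinear map $M\times U\to M$. Give $B=U\oplus M$ the anticommutative product

$$(u,m)(u',m')=(0,\ m\cdot u'-m'\cdot u).$$

For $1\in\Lambda^0U$ we have $1\cdot u_1\cdots u_{n+1}=1$, so $B$ is not nilpotent.

Any $n$ elements of $B$ lie in a subalgebra $U_0\oplus M$ with $\dim U_0\leq n$. Every sequence of $2n+1$ elements of $U_0$ annihilates $M$. Indeed, at most $n$ steps carry a given $\Lambda^iU$ into $\Lambda^0U$, and the next $n+1$ steps multiply by an element of $\Lambda^{n+1}U_0=0$.

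Since $BB\subset M$ and $MM=0$, every non-zero product in $B$ is left-normed up to sign. A product of $r\geq2$ elements of $U_0\oplus M$ is therefore either zero or an element of $M$ acted on by $r-2$ elements of $U_0$. In both cases it vanishes once $r\geq2n+3$. Thus every monomial of degree at least $2n+3$ in $n$ variables is an identity of $B$, and the free algebra of rank $n$ is nilpotent. ∎
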